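\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cX{\mathcal{X}}
\def\cR{\mathcal{R}}
\def\BB{\mathfrak{B}}
\def\rr{\overline{\mathcal{R}}}
\def\rt{\widetilde{\mathcal{R}}}
\def\mm{\overline{\mathcal{M}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title[Difference varieties and the level $3$ modular variety]{Difference varieties and the Kodaira dimension of the level $3$ modular variety over $\mm_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without syzygies or computer calculations, of the theorem of Chiodo, Eisenbud, Farkas and Schreyer that $\cR_{g,3}$ is of general type for $g\geq 12$ and that $\cR_{11,3}$ has Kodaira dimension at least $19$. In even genus we construct effective divisors from the finitely many ways of writing a $3$-torsion bundle as a difference of two effective divisors of degree $g/2$. The transversality statements for these divisors are all checked by hand on one rational nodal curve.
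\end{abstract}

\maketitle

Let $\cR_{g,3}$ be the moduli space of pairs $[C,\eta]$, where $C$ is a smooth complex curve of genus $g$ and $\eta\in\Pic^0(C)$ has order $3$. It is an irreducible finite cover of $\mathcal M_g$. Our aim is a simpler proof of the following result of Chiodo, Eisenbud, Farkas and Schreyer \cite[Theorem 0.2]{CEFS}.

\begin{theorem}\label{main}
The variety $\cR_{g,3}$ is of general type for every $g\geq 12$, and $\kappa(\cR_{11,3})\geq 19$.
\end{theorem}

The proof in \cite{CEFS} uses three jumping loci for Koszul cohomology. The two loci needed in even genus are the failure loci of the Prym--Green Conjecture and of the Torsion Bundle Conjecture. They are shown to be divisors by running \emph{Macaulay2}, one genus at a time. Bruns \cite{B} later combined a refinement of one of these classes with a divisor coming from Mukai bundles to show that $\cR_{8,3}$ is of general type.

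We use a more elementary source of divisors. Put $i:=\lfloor g/2\rfloor$. A \emph{presentation} of $\eta$ is a pair $(D,E)$ of effective divisors of degree $i$ on $C$ such that
$$\eta=\OO_C(D-E).$$
For odd $g$, the existence of a presentation is a divisorial condition, and it defines the divisor $\mathcal U_{g,3}$ of \cite{CEFS}. For even $g$, a general $[C,\eta]$ has finitely many presentations. The main new idea is to take \emph{two} of them, $(D,E)$ and $(D',E')$, and to ask that the degree $g$ divisor $D+D'$ be special. In genus $12$ we also use the condition that the image of $C$ in $\PP^5$ under $|K_C-D|$ lie on a quadric. This is modelled on the genus $10$ divisor of Farkas and Popa \cite{FP}.

Let $f:\rr_{g,3}\to\mm_g$ be the normalization of $\mm_g$ in the function field of $\cR_{g,3}$. Let $\rt_{g,3}\subset\rr_{g,3}$ be the open set lying over irreducible curves with at most one node. We keep the symbols $\lambda,\delta_j$ for the pull-backs of the usual classes on $\mm_g$. We write $\rho$ for the reduced divisor over $\Delta_0$ along which $f$ is ramified; it is called $\delta_0^{(1)}$ in \cite{CEFS}. All classes have rational coefficients, and $\alpha\geq\beta$ means that $\alpha-\beta$ is the class of an effective $\QQ$-divisor. We abbreviate
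$$\langle s,c\rangle:=s\lambda-\delta_0+c\rho .$$
The three conditions above lead to the following classes.

\begin{theorem}\label{classes}
Let $g\geq 11$. The following classes are effective on $\rt_{g,3}$:
\begin{enumerate}
\item $\displaystyle\Bigl\langle 6+\frac{4}{g-1},\ \frac{4(g-2)}{3(g-1)}\Bigr\rangle$, for odd $g$;
\smallskip
\item $\displaystyle\Bigl\langle 6+\frac{10g-16}{g(2g-3)},\ \frac{4(2g-1)(g-1)^2}{3g^2(2g-3)}\Bigr\rangle$, for even $g$;
\smallskip
\item $\displaystyle\Bigl\langle \frac{13}{2},\ \frac{77}{87}\Bigr\rangle$, for $g=12$.
\end{enumerate}
\end{theorem}

Part (1) is due to \cite{CEFS}. We reprove it, since it falls out of a calculation needed for the other two parts. As in \cite{CEFS}, we combine these classes with a divisor from $\mm_g$. Let
$$\BB\equiv s_g\lambda-\delta_0-\sum_{j\geq1}b_j\delta_j$$
be the appropriate multiple of the Hurwitz divisor \cite{HM} for odd $g$, and of the Petri divisor of pencils \cite{EH2} for even $g$. Thus
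$$s_g=6+\frac{12}{g+1}\quad(g\text{ odd}),\qquad s_g=6+\frac6k+\frac1{k-1}\quad(g=2k-2).$$

\begin{proposition}\label{criterion}
Let $g\geq 11$. Let $p<1$ be a rational number, with $p\geq\frac1{11}$ if $g\leq 12$ and $p\geq\frac14$ if $g\geq13$. Suppose that $\langle s,c\rangle$ is effective on $\rt_{g,3}$, and that
$$(1-p)c\leq1,\qquad \epsilon:=\tfrac{13}{2}-ps_g-(1-p)s\geq0 .$$
Then $\frac12K_{\rr_{g,3}}\geq\epsilon\lambda+pf^*\BB$ on $\rr_{g,3}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Chiodo and Farkas \cite{CF} proved that, for $g\geq4$, every pluricanonical form on the smooth locus of $\rr_{g,3}$ extends to any desingularization. Hence $\kappa(\cR_{g,3})$ is the Iitaka dimension of $K_{\rr_{g,3}}$. Since $\lambda$ is big, $\cR_{g,3}$ is of general type whenever Proposition \ref{criterion} applies with $\epsilon>0$.

For $g\geq13$ take $p=\frac14$ and the class (1) or (2). Both have $c<\frac43$. For odd $g$ we get $\epsilon=\frac12-\frac3{g-1}-\frac3{g+1}>0$. For even $g$ we have $s<6+\frac5g\leq6+\frac5{14}$ and $s_g\leq6+\frac{25}{28}$, so $\epsilon>\frac12-\frac{55}{112}>0$.

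For $g=12$ we have $s_{12}=\frac{295}{42}$. Take $p=\frac1{11}$ and the following combination of (2) and (3):
$$\langle s,c\rangle=\frac58\Bigl\langle\frac{404}{63},\frac{2783}{2268}\Bigr\rangle+\frac38\Bigl\langle\frac{13}{2},\frac{77}{87}\Bigr\rangle .$$
Then $c=1.098\ldots<\frac{11}{10}$ and $\epsilon=\frac1{504}$.

For $g=11$ take $p=\frac16$ and the class $\langle\frac{32}5,\frac65\rangle$ from (1). Then $(1-p)c=1$ and $\epsilon=0$, so $K_{\rr_{11,3}}\geq\frac13f^*\BB$. The Hurwitz divisor on $\mm_{11}$ has Iitaka dimension $19$ by \cite[\S6]{FP}, and the bound follows.
\end{proof}

\noindent{\bf Structure of the paper.} Section 1 deals with the boundary and proves Proposition \ref{criterion}. In Section 2 we state the properties of presentations that we need. Theorem \ref{classes} is deduced from them in Section 3, and they are verified in Section 4.

\section{Level $3$ curves}

The variety $\rr_{g,3}$ has finite quotient singularities. Near a general point of $\Delta_0$, monodromy acts on $3$-torsion points by a transvection. The points that it moves are those which do not extend to line bundles on the stable model. They give the divisor $\rho$, along which $f$ has ramification index $3$. The Hurwitz formula and the expression for $K_{\mm_g}$ in \cite{HM} therefore give
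\begin{equation}\label{canonical}
\tfrac12K_{\rr_{g,3}}\geq\tfrac{13}2\lambda-\delta_0+\rho-\tfrac32\delta_1-\sum_{j\geq2}\delta_j .
\end{equation}

\subsection{The divisor $\BB$}
We first check that the hypothesis on $p$ in Proposition \ref{criterion} implies
\begin{equation}\label{pb}
pb_j\geq1\qquad\text{for }3\leq j\leq g/2 .
\end{equation}
For odd $g$ one has $b_j=6j(g-j)/(g+1)\geq12$ by \cite{HM}. For $g=2k-2$, \cite[Theorem 2]{EH2} gives
$$b_1=\frac{(2k-3)(3k-2)}{k(k-1)},\qquad b_2=\frac{3(k-2)(4k-3)}{k(k-1)},\qquad b_j\geq b_1 .$$
As $b_1>4$, only $g=12$ remains. There $b_1=\frac{209}{42}$ and $b_2=\frac{375}{42}$.

By \cite{EH1}, a stable curve made of a chain of rational curves and $g$ elliptic tails is not a limit of smooth curves violating the Petri condition. It therefore lies outside $\BB$. For $1\leq j\leq4$, such a curve belongs to a family obtained by attaching fixed curves of genera $j,1,1,10-j$ to a varying stable $4$-pointed rational curve. The degree of $\BB$ on this family is
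$$b_j+2b_1+b_{j+2}-b_2-2b_{j+1}\geq0 .$$
So the differences $b_{j+1}-b_j$ start at $\frac{166}{42}$ and drop by at most $\frac{43}{42}$ at each step. It follows that $b_j\geq\frac{498}{42}>11$ for $3\leq j\leq6$, which proves (\ref{pb}).

\subsection{The boundary divisors of compact type}
We use test curves, in the manner of \cite{HM} and \cite{FP}.

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $\Delta$ run over the prime divisors of $\rr_{g,3}$ lying over some $\Delta_j$ with $j\geq1$, and let $\delta_\Delta$ be the part of $\delta_j$ supported on $\Delta$. Take the closure of an effective representative of $(1-p)\langle s,c\rangle$ and add $(1-(1-p)c)\rho$. This is an effective divisor $Z$, and
$$W:=Z+pf^*\BB\equiv\bigl(\tfrac{13}2-\epsilon\bigr)\lambda-\delta_0+\rho-\sum_\Delta b_\Delta\delta_\Delta$$
for some rational numbers $b_\Delta$. No $\Delta$ is contained in the support of $W$. By (\ref{canonical}), it is enough to prove that $b_\Delta\geq1$ for $j\geq3$ and that $b_\Delta\geq2$ for $j=1,2$.

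Start from a general point of $\Delta$ and move the node along the component of genus $g-j$. On the resulting curve $\delta_\Delta$ has negative degree, while $\lambda$, $\delta_0$, $\rho$ and the other $\delta_{\Delta'}$ have degree zero. Since $Z$ has non-negative degree, $b_\Delta\geq pb_j$. By (\ref{pb}), this settles the case $j\geq3$.

For $j=1,2$, move the genus $j$ component in a general pencil of curves of bidegree $(2,j+1)$ on $\PP^1\times\PP^1$, attached at a base point. Such pencils cover a dense subset of $\Delta_j$, and the degrees of $\lambda,\delta_0,\delta_j$ on them are $j$, $8j+4$, $-1$. Lift the pencil to $\Delta$, keeping $\eta$ constant on the fixed component. If $\eta$ is trivial on the moving component, the lift misses $\rho$. Otherwise we take the cover whose sheets are the $3^{2j}-1$ non-zero $3$-torsion points of that component. A transvection moves $2\cdot3^{2j-1}$ of them, which is at most three quarters. In both cases the degree of $3\rho$ is at most $\frac34$ of that of $\delta_0$. Intersecting with $W$ and dividing by the number of sheets, we get
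$$0\leq\tfrac{13}2j-(8j+4)+(2j+1)+b_\Delta .$$
Hence $b_\Delta\geq3-\frac j2\geq2$.
\end{proof}

\section{Difference loci over $\cR_{g,3}$}

The following statement is proved in Section 4.

\begin{proposition}\label{general}
Let $[C,\eta]\in\cR_{g,3}$ be general.
\begin{enumerate}
\item If $g$ is odd, then $\eta$ has no presentation.
\item If $g$ is even, then $\eta$ has finitely many presentations. For any two of them, $(D,E)$ and $(D',E')$, possibly equal, $H^0(K_C-D-D')=0$.
\item If $g=12$, then for every presentation $(D,E)$ the multiplication map $\Sym^2H^0(K_C-D)\to H^0(2K_C-2D)$ is an isomorphism.
\end{enumerate}
\end{proposition}

Replacing $\eta$ by $\eta^{-1}$ gives the same statements for the divisors $E$. Finiteness in (2) forces $D$ and $E$ to be disjoint and $h^0(D)=h^0(E)=1$. In particular, in (3) we have $h^0(K_C-D)=6$, and both sides have dimension $21$.

Presentations are detected by the bundle $Q_C$ of rank $g-1$ and slope $2$ defined by
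$$0\longrightarrow K_C^{-1}\longrightarrow H^0(K_C)^\vee\otimes\OO_C\longrightarrow Q_C\longrightarrow0 .$$
Put $N:=\binom{g-1}{i}$, and write $C_d$ for the $d$-th symmetric product. Farkas, Musta\c{t}\u{a} and Popa \cite{FMP} showed that, for non-hyperelliptic $C$,
\begin{equation}\label{fmp}
\Theta:=\Bigl\{\xi\in\Pic^{g-1-2i}(C):H^0\bigl(\textstyle\bigwedge^iQ_C\otimes\xi\bigr)\neq0\Bigr\}=C_{g-1-i}-C_i .
\end{equation}
With its determinantal structure, $\Theta$ is the push-forward of the cycle $C_{g-1-i}\times C_i$. Indeed, both have the same irreducible support, and both have $N$ times the class of the principal polarization. We need (\ref{fmp}) only for a general curve. This is the easy case in \cite{FMP}, obtained by specializing to a hyperelliptic curve and comparing classes.

For even $g$, we always count presentations with their multiplicities in the fibre of the difference map $C_i\times C_i\to\Pic^0(C)$.

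\begin{lemma}\label{evaluation}
Let $[C,\eta]$ be general and put $V:=\bigwedge^iQ_C\otimes\eta$. For odd $g$, we have $H^0(V)=H^1(V)=0$. For even $g$, we have $h^0(V)=N$ and $H^1(V)=0$, there are $2N$ presentations, and the determinant of $H^0(V)\otimes\OO_C\to V$ has divisor $\sum_{(D,E)}D$.
\end{lemma}

\begin{proof}
For odd $g$ we have $\chi(V)=0$, so (\ref{fmp}) and Proposition \ref{general}(1) give the claim.

For even $g$ we have $\chi(V)=N$. The bundle $\eta(-x)$ lies in $\Theta$ exactly when $x\in D$ for some presentation $(D,E)$. Hence $V(-x)$ has no cohomology for general $x$, and so $H^1(V)=0$. The divisor of the determinant is the pull-back of $\Theta$ under $x\mapsto\eta(-x)$. By the projection formula, it is the push-forward to $C$ of the fibre over $\eta$ of the composition
$$C\times C_{i-1}\times C_i\longrightarrow C_i\times C_i\longrightarrow\Pic^0(C).$$
The first map is finite and flat, with fibre $D$ over $(D,E)$. This gives $\sum D$. As $\deg V=2iN$, the sum has $2N$ terms.
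\end{proof}

\section{Intersection theory on $\rt_{g,3}$}

Effectivity can be checked on a finite cover and away from codimension $2$. We may therefore work with a family $\pi:X\to B$ of irreducible stable curves, where $B$ is smooth and finite over the complement of a codimension $2$ subset of $\rt_{g,3}$. We may also assume that $\eta$ and all its presentations are defined on the generic fibre. We discard further subsets of codimension $2$ in $B$ when convenient.

Extend $\eta$ to a Weil divisor class on $X$, and extend the divisors $D,E$ by taking closures. The fibres of $\pi$ are integral, so every vertical divisor is a pull-back. Since $\eta$ is torsion on the generic fibre, $\eta\equiv\pi^*\beta$ for a rational class $\beta$. Likewise each $D-E$ is rationally a pull-back.

For divisor classes $F,G$ on $X$, we write $F\cdot G$ for the push-forward of their product to $B$. Thus $\pi^*\beta\cdot G=(\deg G)\beta$, where $\deg G$ is the degree on a fibre. With $\omega:=\omega_\pi$, Mumford's formula reads $\kappa:=\omega^2=12\lambda-\delta_0$. For a coherent sheaf $\mathcal F$ we put
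$$\Lambda(\mathcal F):=c_1(\pi_*\mathcal F)-c_1(R^1\pi_*\mathcal F).$$
We use repeatedly that $c_1$ of a torsion sheaf is effective.

\subsection{Riemann--Roch for Weil divisors}
Write $\delta_0=\sum n_PP$ on $B$. Along the node over a prime divisor $P$, the variety $X$ has an $A_{n_P-1}$-singularity. The minimal resolution $\nu:X'\to X$ inserts a chain of $n_P-1$ rational curves, on which $\omega$ is trivial.

For a Weil divisor $F$, let $\widetilde F$ be the line bundle $\nu^*\OO_X(F)/\text{torsion}$. It satisfies $R\nu_*\widetilde F=\OO_X(F)$. If $F$ is Cartier over $P$, then $\widetilde F$ is trivial on the chain, and we put $a_P(F):=0$. Otherwise $\widetilde F$ has degree $1$ on one curve of the chain, say the $m$-th, and degree $0$ on the others, and we put $a_P(F):=m/n_P$. This number is the class of $F$ in the local class group $\frac1{n_P}\ZZ/\ZZ$, so it is additive modulo $\ZZ$. It involves a local choice of orientation of the chain, which affects none of our formulas.

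The $m$-th diagonal entry of the inverse Cartan matrix of $A_{n-1}$ is $m(n-m)/n$. Therefore
$$q(F):=\tfrac12\widetilde F^2=\tfrac12F^2-\varphi(F),\qquad\text{where}\quad\varphi(F):=\tfrac12\sum_Pa_P(F)\bigl(1-a_P(F)\bigr)\,n_PP .$$
Riemann--Roch on $X'$ gives
\begin{equation}\label{rr}
\Lambda(F):=\Lambda(\OO_X(F))=\lambda+q(F)-\tfrac12F\cdot\omega .
\end{equation}
We have $a_P(\eta)\in\{\frac13,\frac23\}$ if $P$ lies over $\rho$, and $a_P(\eta)=0$ otherwise. The divisors over $\rho$ contribute $3\rho$ to $\delta_0$, so $\varphi(\eta)=\frac13\rho$.

\subsection{The bundle $\bigwedge^iQ$}
The dualizing sheaf of an irreducible stable curve is globally generated. So the bundles $Q_C$ extend to a vector bundle $Q$ on $X$, the cokernel of $\omega^{-1}\to\pi^*(\pi_*\omega)^\vee$. It has rank $r:=g-1$, and
$$c_1(Q)=\omega-\pi^*\lambda,\qquad\pi_*\mathrm{ch}_2(Q)=-\tfrac12\kappa .$$
Put $u:=\frac{i(r-i)}{r(r-1)}$ and $v:=\frac{i(i-1)}{r(r-1)}$. For both parities of $g$ we have $u=\frac{i}{2(2i-1)}$. The splitting principle gives
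$$c_1\bigl(\textstyle\bigwedge^iQ\bigr)=N(u+v)\,c_1(Q),\qquad\mathrm{ch}_2\bigl(\bigwedge^iQ\bigr)=N\bigl(u\,\mathrm{ch}_2(Q)+\frac v2\,c_1(Q)^2\bigr).$$
Let $\cE:=\bigwedge^iQ\otimes\OO_X(\eta)$, and let $\chi$ be its Euler characteristic on the generic fibre. We apply Riemann--Roch on $X'$, using $c_1(Q)^2=\kappa-4r\lambda$ and $c_1(Q)\cdot\omega=\kappa-2r\lambda$. The result is
\begin{equation}\label{lambdaE}
\Lambda(\cE)=N\Bigl(\bigl(1+r(u-v)\bigr)\lambda-u\kappa-\tfrac13\rho\Bigr)+\chi\beta .
\end{equation}
Set
$$\theta:=u\kappa-(1+2u)\lambda+\tfrac13\rho .$$

\begin{proof}[Proof of Theorem \ref{classes}(1)]
For odd $g$ we have $\chi=0$ and $r(u-v)=2u$. By Lemma \ref{evaluation}, $\pi_*\cE=0$ and $R^1\pi_*\cE$ is torsion. Hence $N\theta=-\Lambda(\cE)\geq0$. Dividing $\theta$ by $u=\frac{g-1}{4(g-2)}$ gives the stated class.
\end{proof}

For the rest of this section $g=2i$. Let $S:=\frac1{2N}\sum D$ be the average of the divisors $D$ over all presentations.

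\begin{lemma}\label{average}
We have
$$S\cdot\omega\leq u\kappa+(g-1)\theta,\qquad S\cdot\omega-S^2\leq(u-u^2)\kappa+(i-1)\theta,$$
and the same bounds hold for the average of the divisors $E$. Moreover, every presentation satisfies $q(D)+q(E)\geq-\frac13\rho$.
\end{lemma}

\begin{proof}
Now $\chi=N$ and $u=v$. By Lemma \ref{evaluation}, $R^1\pi_*\cE$ is torsion, so $c_1(\pi_*\cE)\geq\Lambda(\cE)$. By the same lemma, the determinant of $\pi^*\pi_*\cE\to\cE$ has divisor $2NS$ plus an effective vertical divisor. Formula (\ref{lambdaE}) gives $c_1(\cE)-\pi^*\Lambda(\cE)=N(2u\,\omega+\pi^*\theta)$. Therefore
$$S\equiv u\,\omega+\pi^*\gamma\qquad\text{with}\quad\gamma\leq\tfrac12\theta .$$
It follows that $S\cdot\omega=u\kappa+(2g-2)\gamma$ and $S^2=u^2\kappa+g\gamma$, which gives both bounds. For the divisors $E$, replace $\eta$ by its inverse.

For the last claim, consider the exact sequence
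$$0\longrightarrow\OO_X(-E)\longrightarrow\OO_X\oplus\OO_X(D-E)\longrightarrow\OO_X(D)\longrightarrow\mathcal T\longrightarrow0 .$$
The sheaf $\mathcal T$ is supported on $D\cap E$, which is finite over $B$ and does not dominate it. So $\Lambda(\mathcal T)\geq0$. By (\ref{rr}) we have $\Lambda(\mathcal T)=q(D)+q(E)-q(D-E)$. Finally $(D-E)^2=0$, so that $q(D-E)=-\varphi(\eta)=-\frac13\rho$.
\end{proof}

\subsection{The divisor of special pairs}

\begin{proof}[Proof of Theorem \ref{classes}(2)]
Let $(D,E)$ and $(D',E')$ be presentations. On the generic fibre $D+D'$ has $h^0=1$ and $h^1=0$, by Proposition \ref{general}(2). Since $D+D'$ has no vertical component, $\pi_*\OO_X(D+D')=\OO_B$. As $R^1\pi_*\OO_X(D+D')$ is torsion, (\ref{rr}) gives
\begin{equation}\label{pair}
0\leq-\Lambda(D+D')=-\lambda+\tfrac12(D+D')\cdot\omega-D\cdot D'-q(D)-q(D')-e(D,D'),
\end{equation}
where $e(D,D'):=\varphi(D)+\varphi(D')-\varphi(D+D')$. The same holds for $E,E'$. We average these inequalities over all ordered pairs $(D,D')$ and all ordered pairs $(E,E')$. Lemma \ref{average} controls every term except $e$.

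Put $a=a_P(D)$ and $a'=a_P(D')$. The coefficient of $n_PP$ in $e(D,D')$ is $aa'$ if $a+a'\leq1$, and $(1-a)(1-a')$ otherwise. In both cases it is at least $\|a\|\,\|a'\|$, where $\|\cdot\|$ is the distance to the nearest integer. Let $x$ and $y$ be the averages of $\|a_P(D)\|$ and $\|a_P(E)\|$ over all presentations. The coefficient of $n_PP$ in the average of $e$ is then at least $\frac12(x^2+y^2)$. If $P$ lies over $\rho$, then $a_P(D)-a_P(E)\equiv\pm\frac13$ modulo $\ZZ$. So $x+y\geq\frac13$ and $\frac12(x^2+y^2)\geq\frac1{36}$. Hence the average of $e$ is at least $\frac1{36}\cdot3\rho=\frac1{12}\rho$.

The average of (\ref{pair}) now yields
\begin{align*}
0&\leq-\lambda+(u-u^2)\kappa+(i-1)\theta+\tfrac13\rho-\tfrac1{12}\rho\\
&=\frac{g^2(2g-3)}{16(g-1)^2}\,\kappa-\frac{g(3g-4)}{4(g-1)}\,\lambda+\frac{2g-1}{12}\,\rho ,
\end{align*}
where we used $u=\frac{g}{4(g-1)}$. Divide by the coefficient of $\kappa$ and substitute $\kappa=12\lambda-\delta_0$.
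\end{proof}

\subsection{The quadric divisor in genus $12$}

\begin{proof}[Proof of Theorem \ref{classes}(3)]
Fix a presentation. Let $L:=\widetilde F$ for $F=\omega-D$, and write $\pi$ also for the map $X'\to B$. The map $R^1\pi_*\OO_X(\omega-D)\to R^1\pi_*\omega=\OO_B$ is surjective, and its kernel is torsion because $h^0(D)=1$ on the generic fibre. Thus
$$c_1(\pi_*L)\geq\Lambda(\omega-D)=\lambda-\tfrac12D\cdot\omega+q(D).$$
On each fibre, $L^{\otimes2}$ has non-negative degree on the rational components and degree at least $30$ on the remaining one. So $R^1\pi_*L^{\otimes2}=0$, and
$$c_1(\pi_*L^{\otimes2})=\lambda+4q(F)-F\cdot\omega=\lambda+\kappa-3D\cdot\omega+4q(D).$$
By Proposition \ref{general}(3), the map $\Sym^2\pi_*L\to\pi_*L^{\otimes2}$ has non-zero determinant. As $\pi_*L$ has rank $6$,
$$0\leq c_1(\pi_*L^{\otimes2})-7c_1(\pi_*L)\leq\kappa-6\lambda+\tfrac12D\cdot\omega-3q(D).$$
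Average over all $D$ and all $E$, and apply Lemma \ref{average} with $u=\frac3{11}$:
\begin{align*}
0&\leq\kappa-6\lambda+\tfrac12\bigl(\tfrac3{11}\kappa+11\theta\bigr)+\tfrac12\rho\\
&=\tfrac{29}{11}\kappa-\tfrac{29}2\lambda+\tfrac73\rho=\tfrac{29}{11}\bigl\langle\tfrac{13}2,\tfrac{77}{87}\bigr\rangle .\qedhere
\end{align*}
\end{proof}

\section{Presentations on nodal curves}

It remains to prove Proposition \ref{general}. Since $C_i\times C_i$ is proper, its conclusions hold on an open subset of $\cR_{g,3}$. So one example over the algebraic closure of $\mathbb C((t))$ suffices. Rational nodal curves also underlie the machine computations of \cite{CEFS}, where $\eta$ is a line bundle on the nodal curve. We make the opposite choice: our $\eta$ fails to be locally free at every node.

\subsection{The degeneration}
Choose general points $p_1,q_1,\ldots,p_g,q_g$ on $\Gamma=\PP^1$ and identify each $p_j$ with $q_j$. Smooth this curve over $\mathbb C[[t]]$, with local equation $xy=t^3$ at each node. Let $\cX$ be the minimal regular model and $C$ its geometric generic fibre. The special fibre $\cX_0$ consists of $\Gamma$ and $g$ chains $R_j\cup R_j'$ of two rational curves, with $p_j\in R_j$ and $q_j\in R_j'$.

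The bundle $\OO_\cX\bigl(-\sum_j(2R_j+R_j')\bigr)$ has degree $3$ on $R_j$, degree $0$ on $R_j'$ and degree $-3g$ on $\Gamma$. It therefore has a cube root on $\cX_0$, and this root lifts to $\cX$ by Hensel's lemma. Let $\eta$ be its restriction to $C$. Then $\eta^{\otimes3}=\OO_C$.

We use the specialization map to the component group of the N\'eron model, that is, the Abel--Jacobi map of the dual graph \cite{Ba}. After a base change of order $n$, the $j$-th chain of the regular model has $3n-1$ curves $R_{j,m}$, numbered starting from $p_j$. For a line bundle $L$ on that model, put
$$a_j(L):=\sum_m\frac m{3n}\deg\bigl(L|_{R_{j,m}}\bigr)\in\QQ/\ZZ .$$
This is unchanged by vertical twists and by further base change, so it defines a homomorphism $a_j:\Pic(C)\to\QQ/\ZZ$. We have $a_j(\eta)=\frac13$ for every $j$; in particular $\eta$ has order $3$. On the other hand, for a point $x\in C$, we have $a_j(\OO_C(x))\neq0$ only if $x$ specializes to the $j$-th chain.

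\subsection{Proof of Proposition \ref{general}}
If $\eta=\OO_C(D-E)$, then each of the $g$ chains must receive a point of $D+E$. For odd $g$ there are only $g-1$ points, and (1) follows.

Let $g$ be even. Each chain then receives exactly one point of $D+E$, and no point specializes to $\Gamma$. In a complete positive-dimensional family of presentations, the divisors $D+E$ would pass through every point of $C$, including those that specialize to $\Gamma$. So there are finitely many presentations. Moreover, the equality $a_j(\eta)=\frac13$ shows that the points of $D$ specialize to smooth points of $\cX_0$, one on each $R_j$ with $j$ in some set $I\subset\{1,\ldots,g\}$ of size $i$.

Let $D'$ come from a second presentation, with index set $I'$. We also allow $D'=0$ and $I'=\emptyset$. On a base change of $\cX$ over which $D$ and $D'$ are defined, consider the line bundle
$$L:=\omega\Bigl(-D-D'-\sum_{j\in I\cup I'}(R_j+R_j')-\sum_{j\in I\cap I'}R_j\Bigr),$$
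where the vertical divisors are pulled back from $\cX$. It restricts to $K_C-D-D'$ on $C$. For $j\in I\cup I'$, its degrees on $(R_j,R_j')$ are $(1,0)$ if $j\in I\cap I'$ and $(0,1)$ otherwise. On such a chain there is a unique section with prescribed values at $p_j$ and $q_j$.

Let $Y$ be the union of $\Gamma$ and the chains with $j\notin I\cup I'$. Restriction to $Y$ then gives
\begin{equation}\label{limit}
H^0(\cX_0,L)\cong H^0(Y,L|_Y)=H^0\Bigl(Y,\omega_Y\bigl(-\textstyle\sum_{j\in I\cap I'}p_j\bigr)\Bigr).
\end{equation}
A section of $\omega_Y$ is determined by its restriction to $\Gamma$. These restrictions are spanned by the forms $dz/(z-p_j)(z-q_j)$ with $j\notin I\cup I'$. There are finitely many choices of $I$ and $I'$, so the generality conditions below can be imposed for all of them at once.

To prove (2), take $|I'|=i$. Then $h^0(\omega_Y)=g-|I\cup I'|=|I\cap I'|$. The points $p_j$ with $j\in I\cap I'$ are general, so they impose independent conditions and (\ref{limit}) vanishes. By semicontinuity, $H^0(K_C-D-D')=0$.

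To prove (3), take $g=12$ and $D'=0$. The space (\ref{limit}) has dimension $6=h^0(K_C-D)$, so all its sections extend over the family. They map $\cX_0$ to the union of the canonical image $\overline Y\subset\PP^5$ of $Y$ and the six general chords $\overline{p_jq_j}$, $j\in I$. It suffices to show that no quadric contains this union.

The curve $\overline Y$ is irreducible and non-degenerate. It has degree $10$: three general quadratic polynomials $(z-p_j)(z-q_j)$ span all polynomials of degree at most $2$, so $\Gamma\to\overline Y$ is birational. A general hyperplane section of $\overline Y$ consists of $10$ points in linearly general position in $\PP^4$. By Castelnuovo's argument these impose at least $9$ conditions on quadrics. So $\overline Y$ lies on at most $15-9=6$ independent quadrics.

No non-zero quadric contains all chords of $\overline Y$, since its polar form would vanish on the span of $\overline Y$. Each general chord therefore lowers the dimension of the space of quadrics, until this space is zero. After six chords no quadric is left. Thus $\Sym^2H^0(K_C-D)\to H^0(2K_C-2D)$ is injective, and it is an isomorphism because both sides have dimension $21$. \qed

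\end{document}
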